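\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Invisible elements of order four]{Elements of order four in Tate--Shafarevich groups that are invisible in abelian surfaces}
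\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Klenke and Mazur, every element of order $2$ or $3$ in the Tate--Shafarevich group of an elliptic curve is visible in an abelian surface. We show that this fails for order $4$. We construct elliptic curves over $\Q$, with infinitely many $j$-invariants, whose Tate--Shafarevich groups contain elements of order $4$ that are not visible in any abelian surface. For a curve whose discriminant is minus a square, we compare its local Kummer conditions with those of an arbitrary $4$-congruent curve. Under suitable local hypotheses, this shows that a visible element of order $4$ is orthogonal, for the Cassels--Tate pairing, to a canonical $2$-Selmer class. We then find quadratic twists for which this pairing is non-zero.
\end{abstract}
\maketitle

\section*{Introduction}
An element of the Tate--Shafarevich group $\Sha(E/k)$ of an elliptic curve $E$ over a number field $k$ is a curve of genus one with points over every completion of $k$. Mazur proposed to study such curves by realising them as cosets of $E$ in an abelian variety.

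\begin{defn}[\cite{cm}, \cite{ma}]
An element $\xi\in H^1(k,E)$ is \emph{visible} in an abelian variety $A/k$ if there is an embedding $E\hookrightarrow A$ of abelian varieties over $k$ such that $\xi$ maps to zero in $H^1(k,A)$.
\end{defn}

Cremona and Mazur \cite{cm} found many elements of order $2$, $3$, $4$ and $5$ that are visible in abelian surfaces. This raises the question of the integers $n$ for which \emph{every} element of order $n$ in $\Sha(E/k)$ is visible in an abelian surface. The answer is positive for $n=3$ by Mazur \cite{ma} and for $n=2$ by Klenke \cite{kl}. Recently Fisher \cite{f2} showed that any two elements of order $2$ are visible in the same surface. The answer is negative for $n=6$ and $n=7$, by examples of Fisher \cite{f1}. For those $n$ the modular curve $X(n)$ has positive genus, and one can list the elliptic curves that are $n$-congruent to a suitable $E$.

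For $n=4$ there are always infinitely many congruent curves, and the question is one about rational points on two $K3$ surfaces. One of them belongs to the congruences that preserve the Weil pairing, and the other to those that invert it. Bruin and Fisher \cite{bf} studied these surfaces, and used the second to find elements of order $4$ that are not visible in a \emph{principally polarised} abelian surface. The first surface contains the given genus one curve, so it always has points everywhere locally. In this article we settle the case $n=4$, with no condition on polarisations. The following is a consequence of our main theorem (Theorem \ref{main}).

\begin{corollary}\label{cor}
There are elliptic curves $E/\Q$, with infinitely many different $j$-invariants, such that
\begin{itemize}
\item $E(\Q)$ is finite and $\Sha(E/\Q)[2^\infty]\cong(\Z/4\Z)^2$;
\item at least eight of the twelve elements of order $4$ in $\Sha(E/\Q)$ are not visible in any abelian surface over $\Q$.
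\end{itemize}
For instance, this holds for infinitely many quadratic twists of
$$y^2=X^3+1105X^2+36864X+4526080.$$
\end{corollary}

\begin{rem}
Thus $4$ is the least order for which visibility in a surface can fail. In particular the assertion of the preprint \cite{pre}, that every element of $\Sha(E/k)[4]$ is visible in an abelian surface, does not hold. By restriction of scalars \cite{as}, our elements are visible in dimension at most $4$. We do not decide whether dimension $3$ suffices.
\end{rem}

The proof has two parts. Let $E:y^2=f(X)$ have discriminant equal to minus a square, and let $\alpha$ be a root of $f$. Then $f'(\alpha)$ defines a class $\eta\in H^1(\Q,E[2])$, which depends only on the Galois module $E[4]$. Suppose that $\xi\in\Sel_4(E/\Q)$ comes from a rational point of a curve $F$ with $F[4]\cong E[4]$. The Cassels--Tate pairing $\langle\xi,\eta\rangle$ can then be written in terms of a cocycle $u$ which measures the difference between $E[8]$ and $F[8]$. We have no control over the bad primes of $F$. However, since $X(4)$ has genus zero, $u$ is the norm of an element with a very simple divisor. We match each local term of the pairing with a Hilbert symbol involving this element, and reciprocity gives $\langle\xi,\eta\rangle=0$. Pairing $\Sha$ against a class that splits over $\Q(E[4])$ is also the idea behind Creutz's examples \cite{cr} concerning divisibility by $4$ in $H^1(\Q,E)$.

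In the second part we find quadratic twists with $\langle\xi,\eta\rangle\neq0$. We first cut down the $2$-Selmer group by the method of Mazur and Rubin \cite{mr}. The variation of the pairing on the $2$-Selmer group under twisting is governed by Frobenius elements, as was shown by Smith \cite{s1} and Morgan \cite{mo}. To reach the next level we compare four twists built from two primes, which is an idea of Smith \cite{s2}. We need twists of a restricted kind, so we prove the versions that we use.

In \S\ref{prelim} we fix notation, define $\eta$ and recall the Cassels--Tate pairing. The obstruction is proved in \S\ref{obstruction}. In \S\ref{twists} we construct the twists and prove the main theorem. In \S\ref{examples} we verify its hypotheses for an explicit family and deduce Corollary \ref{cor}.

\section{Preliminaries}\label{prelim}
\subsection{Notation and set up}\label{notation}
For a field $k$ of characteristic zero, $G_k$ is its absolute Galois group. We write $C^i(k,M)$, $Z^i(k,M)$ and $H^i(k,M)$ for continuous cochains, cocycles and cohomology, and $d$ for the coboundary. A class and a chosen cocycle representing it are denoted by the same letter. We identify $\F_2$ with $\mu_2$ and with $\frac12\Z/\Z$. Thus a place $v$ of a number field $k$ gives an injection $\inv_v:H^2(k_v,\F_2)\to\F_2$.

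For a finite place $v\nmid2$, let $I_v$ be the inertia group and $\Fr_v$ a Frobenius element.Let $\tau_v\in I_v$ be an element generating the maximal pro-$2$ quotient of $I_v$. A local cochain is \emph{unramified} if it is inflated from $G_{k_v}/I_v$.

For an elliptic curve $E/k$ we put $V=E[2]$, with Weil pairing $(\ ,\ ):V\times V\to\F_2$. We identify $V$ with the $2$-torsion of every quadratic twist $E^D$. The Kummer map is $\delta_n:E(k)\to H^1(k,E[n])$. If $E(k)[2]=0$, we identify $\Sel_{2^n}(E/k)$ with $\Sel_{2^\infty}(E/k)[2^n]$. We use the following standard local facts.
\begin{enumerate}
\item[(L1)] The image of $\delta_2$ over $k_v$ is isotropic for the local Tate pairing. At a finite place $v\nmid2$ of good reduction, the image of $\delta_{2^n}$ is the group of unramified classes.
\item[(L2)] At a finite place $v\nmid2$ we have $\dim H^1(k_v,V)=2\dim E(k_v)[2]$. If $E/\R$ has negative discriminant, then $H^1(\R,V)=0$.
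\item[(L3)] If $v\nmid2$ is a finite place of good reduction for $E$ which ramifies in $k(\sqrt D)$, then the local images of $\delta_2$ for $E$ and $E^D$ intersect trivially \cite[Lemma 2.11]{mr}.
\end{enumerate}

\begin{lemma}\label{residue}
Let $v\nmid2$ be a finite place and let $c\in Z^2(k_v,\F_2)$. Suppose that $c(g,h)$ depends only on $g$ and $hI_v$, and that $c(g,1)=0$. Then $\inv_v(c)=c(\tau_v,\Fr_v)$.
\end{lemma}
\begin{proof}
In the central extension of $G_{k_v}$ defined by $c$, the map $g\mapsto(0,g)$ is a splitting over $I_v$. The only other splitting over $I_v$ differs from it by the quadratic character of $I_v$, which is invariant under conjugation. Since $G_{k_v}=I_v\rtimes\widehat\Z$, the extension splits exactly when $(0,\Fr_v)$ normalises the given splitting. Conjugation by this element changes the splitting by the character $g\mapsto c(g,\Fr_v)$ of $I_v$. This character is trivial if and only if it vanishes at $\tau_v$.
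\end{proof}

\begin{lemma}\label{onto}
Suppose that $G_k$ acts on $V$ through the full group $\GL(V)\cong S_3$, and that $a_1,\dots,a_r\in H^1(k,V)$ are linearly independent. Then $(a_1,\dots,a_r):G_{k(V)}\to V^r$ is surjective.
\end{lemma}
\begin{proof}
The image is an $S_3$-submodule of $V^r$, and $V$ is absolutely simple. If the image were proper, a non-trivial linear combination of the $a_i$ would vanish on $G_{k(V)}$. This is impossible because $H^1(S_3,V)=0$.
\end{proof}

\subsection{The class $\eta$}\label{eta}
From now on $E:y^2=f(X)$ is defined over $\Q$ and $S$ is a finite set of places of $\Q$, subject to the following condition.
\begin{enumerate}
\item[(H1)] $f\in\Z[X]$ is an irreducible monic cubic whose discriminant $\Delta$ is minus a square. The set $S$ contains $\infty$ and all primes dividing $2\Delta$.
\end{enumerate}
Then $G_\Q$ acts on $V$ through $S_3$, and the sign character cuts out $\Q(i)$. Let $\alpha$ be a root of $f$ and put $L=\Q(\alpha)$.

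Let $\Omega$ be the set of three non-zero points of $V$. Let $\Omega'$ be the set of six cyclic subgroups of order $4$ in $E[4]$. We say that $C\in\Omega'$ lies above $e\in\Omega$ if $e\in C$. The halves of the point $(\alpha,0)$ have $X$-coordinates $\alpha\pm\sqrt{f'(\alpha)}$. Hence the $G_\Q$-sets $\Omega$ and $\Omega'$ correspond to the \'etale algebras
$$L\qquad\text{and}\qquad L'=L[T]/(T^2-f'(\alpha)).$$

Let $P=\F_2^{\Omega}$ and $P'=\F_2^{\Omega'}$ be the rings of $\F_2$-valued functions on these sets, and regard $P$ as a subring of $P'$. Let $N:P'\to P$ and $\tr:P\to\F_2$ be summation over fibres. By Shapiro's lemma,
$$H^1(\Q,P)=L^\times/L^{\times2},\qquad H^1(\Q,P')=L'^\times/L'^{\times2},\qquad H^2(\Q,P)=\mathrm{Br}(L)[2],$$
and $N$, $\tr$ induce the norm maps on $H^1$.

We embed $V$ in $P$ by $a\mapsto(a_e)_{e\in\Omega}$, where $a_e=(a,e)$. Then $V=\ker(\tr)$ is a direct summand of $P$, and $(a,b)=\tr(ab)$ for $a,b\in V$. So $H^1(\Q,V)$ consists of the classes of square norm in $L^\times/L^{\times2}$, and $\delta_2(X_0,y_0)=X_0-\alpha$. The symbol $\cup$ always denotes the cup product formed with the multiplication of these rings.

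Choose $s\in P'$ with $Ns=1$, and define
$$\eta=ds\in Z^1(\Q,P).$$
If $g$ fixes $e$, then $\eta(g)_e=0$ exactly when $g$ fixes the two elements of $\Omega'$ above $e$. So $\eta$ represents $f'(\alpha)\in L^\times/L^{\times2}$. The norm of $f'(\alpha)$ is $-\Delta$, which is a square. Therefore the homomorphism $\tr\eta$ is zero, and $\eta\in Z^1(\Q,V)$.

\begin{defn}
We denote by $\mathcal C_S$ the group of classes in $H^1(\Q,V)$ that are unramified outside $S$ and restrict to zero at every place of $S$.
\end{defn}

By (L1) we have $\mathcal C_S\subset\Sel_2(E/\Q)$. The class $\eta$ is unramified outside $S$. Our second condition is
\begin{enumerate}
\item[(H2)] $\eta\in\mathcal C_S$.
\end{enumerate}

\begin{rem}\label{twistrem}
The twist $E^D$ by a squarefree integer $D$ is defined by $D^3f(X/D)$. It satisfies (H1) once the primes dividing $D$ are added to $S$, and it has the same class $\eta$. A class in $\mathcal C_S$ stays in the corresponding group for the enlarged set if it is locally trivial at the added primes.
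\end{rem}

\subsection{The Cassels--Tate pairing}\label{ct}
We regard the Cassels--Tate pairing $\langle\ ,\ \rangle_{E/k}$ as a pairing on $\Sel_{2^\infty}(E/k)$. It is alternating, and its kernel is the maximal divisible subgroup \cite{ca}. In particular, an element of order $2$ is divisible by $2$ if and only if it is orthogonal to all elements of order $2$. For a finite extension $K/k$ we have
\begin{equation}\label{adjoint}
\langle\res a,b\rangle_{E/K}=\langle a,\cores b\rangle_{E/k};
\end{equation}
see \cite{yu} or \cite{ms}.

Let $n\in\{2,4\}$, and let $a$, $b$ be cocycles representing elements of $\Sel_n(E/k)$ and $\Sel_2(E/k)$. Choose
\begin{itemize}
\item a cochain $\tilde a\in C^1(k,E[2n])$ with $2\tilde a=a$, so that $d\tilde a$ takes values in $V$;
\item a cochain $\epsilon\in C^2(k,\bar k^\times)$ with $d\epsilon=\tr(d\tilde a\cup b)$;
\item for each place $v$, a cocycle $\tilde a_v\in Z^1(k_v,E[2n])$ whose class is in the image of $\delta_{2n}$, and such that $2\tilde a_v=a$ on $G_{k_v}$.
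\end{itemize}
Then, for any such choices, and writing $\bar k^\times$ additively,
\begin{equation}\label{ctformula}
\langle a,b\rangle_{E/k}=\sum_v\inv_v\Big(\tr\big((\tilde a-\tilde a_v)\cup b\big)-\epsilon\Big).
\end{equation}
This is the Weil pairing definition of \cite[\S12.2]{ps}; see also \cite[Proposition I.6.9]{mi}. For $n=4$ that definition uses a lift of $a$ to $E[16]$. Since $e_4(x,b)=e_2(2x,b)$ for $x\in E[4]$ and $b\in V$, only the double of this lift enters, and one obtains \eqref{ctformula}.

\section{An obstruction for $4$-congruent curves}\label{obstruction}
In this section we show that $\eta$ restricts the classes of $\Sel_4(E/\Q)$ that can come from rational points on a $4$-congruent curve.

\begin{theorem}\label{obs}
Assume {\rm(H1)} and {\rm(H2)}. Let $\xi\in\Sel_4(E/\Q)$, and assume the following.
\begin{enumerate}
\item The class $\lambda=2\xi\in\Sel_2(E/\Q)$ lies in $\mathcal C_S$.
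\item There are an elliptic curve $F/\Q$, a $G_\Q$-isomorphism $\phi:E[4]\to F[4]$ and a point $Q\in F(\Q)$ with $\phi_*\xi=\delta_4(Q)$.
\end{enumerate}
Then $\langle\xi,\eta\rangle_{E/\Q}=0$.
\end{theorem}

We begin by comparing $E[8]$ with $F[8]$. Let $\rho$ be the action of $G_\Q$ on $E[8]$. Extend $\phi$ to an isomorphism of abelian groups $E[8]\to F[8]$, and use it to transport the action on $F[8]$ to an action $\rho_F$ on $E[8]$. Then
\begin{equation}\label{defu}
\rho_F(g)=(1+4u(g))\rho(g)
\end{equation}
for a cocycle $u\in Z^1(\Q,\mathrm{End}\,V)$. Both actions have cyclotomic determinant, so $u$ takes values in the module $\mathfrak{sl}(V)$ of endomorphisms of trace zero.

The three endomorphisms $n_e:a\mapsto(a,e)e$, for $e\in\Omega$, form a basis of $\mathfrak{sl}(V)$ which is permuted by $G_\Q$. We use this basis to identify $\mathfrak{sl}(V)$ with $P$. We write $*$ for the resulting action of $P$ on $V$, and also for the associated cup product. Then
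\begin{equation}\label{star}
(x*a,b)=\tr(xab)\qquad(x\in P,\ a,b\in V).
\end{equation}
In particular $u$ has a class in $L^\times/L^{\times2}$.

An element $w\in L'^\times$ has six conjugates $w_C\in\bar\Q$, indexed by $C\in\Omega'$. We call $w$ \emph{simple} if, for every valuation $\ord$ of $\bar\Q$ above a prime outside $S$, either the six numbers $\ord(w_C)$ are equal or at most one of them is non-zero. The product of a simple element and an $S$-unit is simple.

\begin{lemma}\label{direct}
Suppose that $\phi$ preserves the Weil pairing, and choose its extension to $E[8]$ so that it also does. Then the class of $u$ is the norm of a simple element of $L'^\times$.
\end{lemma}
\begin{proof}
Such an extension exists because $\SL_2(\Z/8\Z)\to\SL_2(\Z/4\Z)$ is surjective. Let $R$ be the ring of $S$-integers of $\Q$. Let $Y/R$ be the fine moduli scheme of elliptic curves together with a symplectic isomorphism from $E[4]$ to their $4$-torsion, and let $\mathcal X$ be its compactification. This is an \'etale twist of the geometrically connected modular curve $X(4)$. We use the following facts from \cite[Chapters IV and VII]{dr}.
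\begin{itemize}
\item $\mathcal X$ is smooth and proper over $R$, with geometrically connected fibres of genus zero.
\item The complement of $Y$ is a closed subscheme which is finite \'etale of degree six over $R$.
\item At a geometric cusp the universal curve $\mathcal F$ is a Tate curve whose parameter has valuation $4$. Its subgroup $\mu_4$ corresponds to an element of $\Omega'$, and this identifies the set of cusps with the $G_\Q$-set $\Omega'$.
\end{itemize}

The pair $(E,\mathrm{id})$ is a point of $Y(R)$, and $R$ is a principal ideal domain. So we may identify $\mathcal X$ with $\mathbb P^1_R$, with coordinate $z$, in such a way that this point is $z=\infty$. The cusps are then given by $z=c_C$ for some $c\in L'$. They do not meet the section $\infty$, so the $c_C$ are integral over $R$. They do not meet each other, so the differences $c_C-c_{C'}$ for $C\ne C'$ are $S$-units.

The symplectic isomorphisms $E[8]\to\mathcal F[8]$ that extend the level structure form a torsor over $Y_\Q$ under
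$$\ker\big(\SL(E[8])\to\SL(E[4])\big)=\mathfrak{sl}(V)=P.$$
Let $U\in H^1(Y_\Q,P)=H^1(Y_L,\mu_2)$ be its class. It specialises to $u$ at $(F,\phi)$ and to zero at $\infty$.

At a cusp $C$ above $e$, a generator of inertia acts on $\mathcal F[8]$ as $1+4n_e$. Thus the double cover of $Y_L$ given by $U$ is branched exactly at the two cusps above $(\alpha,0)$. Its function field is therefore obtained by adjoining a square root of
$$u_1\,N_{L'/L}(z-c),\qquad\text{for some }u_1\in L^\times.$$
The norm here is a monic quadratic polynomial in $z$. Since the fibre at $\infty$ is split, $u_1$ is a square.

Let $z_0\in\mathbb P^1(\Q)$ correspond to $(F,\phi)$. If $z_0=\infty$, take $w=1$. Otherwise take $w=z_0-c$. In both cases $u$ is the class of $N_{L'/L}w$. Consider a valuation above a prime outside $S$. If $\ord(z_0)<0$, then every $\ord(z_0-c_C)$ equals $\ord(z_0)$. If $\ord(z_0)\geq0$, then these numbers are non-negative and at most one is positive. So $w$ is simple.
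\end{proof}

Twisting by the discriminant gives a $4$-congruence that inverts the Weil pairing (see \cite{bf}). We need to know its effect on the $8$-torsion.

\begin{lemma}\label{reverse}
There is a $G_\Q$-isomorphism $E[4]\to E^{-1}[4]$ which inverts the Weil pairing, and an extension of it to the $8$-torsion, for which the cocycle $u_0$ in \eqref{defu} has the class of the norm of an $S$-unit of $L'$.
\end{lemma}
\begin{proof}
Choose a basis of $E[8]$ whose first vector has quadruple $e=(\alpha,0)$. Let $\omega=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ and $A=1+2\omega$. Then $\det A=3$ and $1+2\omega^{-1}=-A$. For $g\in\GL_2(\Z/8\Z)$ let $\sgn(g)=\pm1$ be the sign of its action on $\Omega$. We have $g\omega g^{-1}\equiv\omega^{\sgn(g)}\pmod2$, and hence $gAg^{-1}\equiv\sgn(g)A\pmod4$. So we can write
\begin{equation}\label{u0}
\sgn(g)\,AgA^{-1}=(1+4u_0(g))\,g.
\end{equation}

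By (H1), $G_\Q$ acts on $E^{-1}[8]$ through $\sgn(\rho)\rho$. The matrix $A^{-1}$ therefore defines a group isomorphism $E[8]\to E^{-1}[8]$ with the following properties. It is $G_\Q$-equivariant on the $4$-torsion, it inverts the Weil pairing there, and its cocycle is given by \eqref{u0}.

Since $A$ is scalar modulo $2$, the cocycle $u_0$ factors through $\GL_2(\Z/4\Z)/\{\pm1\}$. Under Shapiro's lemma it corresponds to a homomorphism $B/\{\pm1\}\to\F_2$, where $B\subset\GL_2(\Z/4\Z)$ is the stabiliser of $e$. The group $B/\{\pm1\}$ has order $16$ and contains an element of order $4$, so there are at most eight such homomorphisms. Three of them are the determinant, the sign, and the action on the two elements of $\Omega'$ above $e$. These three are independent, as one sees by evaluating them on
$$\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
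It follows that $u_0$ lies in the subgroup of $L^\times/L^{\times2}$ generated by $-1$, $\Delta$ and $f'(\alpha)$. By (H1) this subgroup is generated by $\Delta$ and $-f'(\alpha)$.

Let $\alpha',\alpha''$ be the other roots of $f$, and let $T\in L'$ be the given square root of $f'(\alpha)=(\alpha-\alpha')(\alpha-\alpha'')$. Then
$$N_{L'/L}(T)=-f'(\alpha),\qquad N_{L'/L}(2\alpha-\alpha'-\alpha''+2T)=(\alpha'-\alpha'')^2=\frac{\Delta}{f'(\alpha)^2}.$$
The two elements on the left are integral and their norms are $S$-units. Hence they are $S$-units.
\end{proof}

\begin{proposition}\label{norm}
For every $F$ and $\phi$, the extension of $\phi$ to $E[8]$ can be chosen so that the class of $u$ is the norm of a simple element $w\in L'^\times$.
\end{proposition}
\begin{proof}
An isomorphism of $4$-torsion either preserves or inverts the Weil pairing. In the first case we apply Lemma \ref{direct}. In the second, $\phi$ is the composite of the isomorphism of Lemma \ref{reverse} with a symplectic isomorphism $E^{-1}[4]\to F[4]$. The former identifies the sets $\Omega$, $\Omega'$ of $E$ with those of $E^{-1}$. To the latter we apply Lemma \ref{direct} for $E^{-1}$, which satisfies (H1) with the same $S$. The cocycles in \eqref{defu} add under composition, and the result follows.
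\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{obs}. We fix $u$ and $w$ as in Proposition \ref{norm}, and we also write $w$ for a cocycle in $Z^1(\Q,P')$ representing this element. Choose a point $Q_8\in F(\bar\Q)$ with $8Q_8=Q$. Define $\tilde\xi(g)=gQ_8-Q_8$, and view it as a cochain with values in $E[8]$. We represent $\xi$ and $\lambda$ by the cocycles $2\tilde\xi$ and $4\tilde\xi$. As $\tilde\xi$ is a cocycle for $\rho_F$, equation \eqref{defu} shows that its coboundary for $\rho$ is
$$d\tilde\xi=u*\lambda.$$
Choose local cocycles $\tilde\xi_v$ for $E$ as in \S\ref{ct}, and put $y_v=\tilde\xi-\tilde\xi_v$. Then $y_v\in C^1(\Q_v,V)$ and $dy_v=u*\lambda$.

The class of $\lambda\cup\eta$ in $H^2(\Q,P)=\mathrm{Br}(L)[2]$ is trivial at each $v\in S$, because $\lambda$ is. It is trivial at the other places because both factors are unramified there. By the Hasse principle for $\mathrm{Br}(L)$, there is $\kappa\in C^1(\Q,P)$ with $d\kappa=\lambda\cup\eta$. By \eqref{star} we may take $\epsilon=\tr(u\cup\kappa)$ in \eqref{ctformula}, which gives
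\begin{equation}\label{sum}
\langle\xi,\eta\rangle_{E/\Q}=\sum_v\inv_v\tr(y_v\cup\eta+u\cup\kappa).
\end{equation}
Finally we put
$$\beta=\kappa+\lambda\cup s\in C^1(\Q,P').$$
Since $ds=\eta$ and $Ns=1$, the cochain $\beta$ is a cocycle and $N\beta=\lambda$.

\begin{proposition}\label{local}
For every place $v$ of $\Q$,
\begin{equation}\label{localeq}
\inv_v\tr(y_v\cup\eta+u\cup\kappa)=\inv_v\tr N(w\cup\beta).
\end{equation}
\end{proposition}
\begin{proof}
Suppose that we add a cocycle $\kappa_0\in Z^1(\Q_v,P)$ to $\kappa$, and hence to $\beta$. The left side changes by $\inv_v\tr(u\cup\kappa_0)$ and the right side by $\inv_v\tr(Nw\cup\kappa_0)$. These are equal, because $u$ and $Nw$ are cohomologous. So we may replace $\kappa$ by any local cochain with coboundary $\lambda\cup\eta$.

\medskip
\noindent\underline{Case 1}: $v\in S$.

Write $\lambda=d\lambda_0$ with $\lambda_0\in V$, and take $\kappa=\lambda_0\cup\eta$. Then $\beta=d(\lambda_0s)$, so the right side of \eqref{localeq} is zero. By \eqref{star} the left side is
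$$\inv_v\tr\big((y_v+u*\lambda_0)\cup\eta\big).$$
Here $y_v+u*\lambda_0$ is a cocycle, and $\eta$ is a coboundary by (H2). So the left side is zero too.

\medskip
In the remaining cases $v\notin S$. We write $\tau=\tau_v$ and $\Fr=\Fr_v$. The cocycles $\xi$, $\lambda$, $\eta$ and $\tilde\xi_v$ are unramified. Since $H^2(\widehat\Z,P)=0$, we may take $\kappa$ unramified, and then so is $\beta$. By Lemma \ref{residue}, we have to prove that
\begin{equation}\label{tame}
\big(\tilde\xi(\tau),\eta(\Fr)\big)+\sum_{e\in\Omega}u(\tau)_e\,\kappa(\Fr)_e=\sum_{C\in\Omega'}w(\tau)_C\,\beta(\Fr)_C.
\end{equation}
Inertia acts trivially on $P$ and $P'$. Hence $u(\tau)=Nw(\tau)$, and $w(\tau)_C$ is the parity of $\ord_v(w_C)$. As $w$ is simple, the function $w(\tau)$ on $\Omega'$ is either constant or supported at a single point. If $u(\tau)=0$ it must be constant. The right side of \eqref{tame} is then a multiple of $\tr N\beta(\Fr)=\tr\lambda(\Fr)$, which is zero because $\lambda$ takes values in $V$. Thus
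\begin{equation}\label{vanish}
u(\tau)=0\quad\Longrightarrow\quad\text{the right side of \eqref{tame} is zero.}
\end{equation}
The module $F[4]$ is unramified at the odd prime $v$, so $F$ is semistable at $v$ by Raynaud's criterion \cite[Expos\'e IX, Proposition 4.7]{sga}.

\medskip
\noindent\underline{Case 2}: $v\notin S$ and $F$ has good reduction at $v$.

Here $u(\tau)=0$, and $\tilde\xi(\tau)=0$ by (L1) for $F$. By \eqref{vanish}, both sides of \eqref{tame} vanish.

\medskip
\noindent\underline{Case 3}: $v\notin S$ and $F$ has multiplicative reduction at $v$.

Over the maximal unramified extension $\Q_v^{\rm ur}$ the curve $F$ is a Tate curve. Its parameter has valuation $4m$ for some $m\geq1$, because $F[4]$ is unramified. Its subgroup $\mu_4$ gives an element of $\Omega'$ which is fixed by $G_{\Q_v}$. Let $e\in\Omega$ be the point below it. Then $\eta(\Fr)_e=0$ by \S\ref{eta}, and $u(\tau)=m\,n_e$.

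The Tate uniformisation shows that $\tilde\xi(\tau)=\tau Q_8-Q_8$ lies in $\mu_8$. Its double is $\xi(\tau)=0$. So $\tilde\xi(\tau)$ is a multiple of $e$, and the first term of \eqref{tame} is zero. The left side of \eqref{tame} is therefore $m\,\kappa(\Fr)_e$. If $m$ is even, we are done by \eqref{vanish}.

Suppose that $m$ is odd. Then $Nw(\tau)=n_e$, so $w(\tau)$ is supported at a single element $C$, which lies above $e$. The right side of \eqref{tame} is
$$\beta(\Fr)_C=\kappa(\Fr)_e+\lambda(\Fr)_e\,(\Fr\cdot s)_C.$$
It remains to show that $\lambda(\Fr)_e=0$. Since $\delta_4(Q)$ is unramified, $Q$ lies in $4F(\Q_v^{\rm ur})$. The component group over $\Q_v^{\rm ur}$ has order $4m$. So $mQ$ lies in the group $F^0(\Q_v^{\rm ur})$ of points with non-singular reduction. This group is Galois stable and $2$-divisible, and its $2$-torsion is $\langle e\rangle$. Hence the local class $\lambda=\delta_2(Q)=\delta_2(mQ)$ comes from $H^1(\Q_v,\langle e\rangle)$. It is therefore killed by the $G_{\Q_v}$-equivariant map $V\to\F_2$, $a\mapsto a_e$. This means that $\lambda(g)_e=0$ for all $g\in G_{\Q_v}$.
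\end{proof}

\begin{proof}[Proof of Theorem \ref{obs}]
By \eqref{sum} and Proposition \ref{local}, the pairing $\langle\xi,\eta\rangle_{E/\Q}$ is the sum of the local invariants of the global class $\tr N(w\cup\beta)\in\mathrm{Br}(\Q)[2]$. This sum is zero.
\end{proof}

\section{Invisible elements in quadratic twists}\label{twists}
In this section we construct twists to which Theorem \ref{obs} applies, and we prove the main theorem. We first record the relation between visibility and congruences, which goes back to \cite{cm}.

\begin{lemma}\label{vis}
Assume {\rm(H1)}, and suppose that $E(\Q)$ is finite. Let $\xi\in\Sel_4(E/\Q)$ have order $4$. If its image in $\Sha(E/\Q)$ is visible in an abelian surface, then condition {\rm(2)} of Theorem \ref{obs} holds.
\end{lemma}
\begin{proof}
The group $E(\Q)$ has odd order, so $H^1(\Q,E[2^n])\to H^1(\Q,E)$ is injective for every $n$. Let $A\supset E$ be the surface. By Poincar\'e reducibility there is an elliptic curve $F\subset A$ over $\Q$ such that $M=E\cap F$ is finite. From the exact sequence
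$$0\longrightarrow M\longrightarrow E\times F\longrightarrow A\longrightarrow0$$
we obtain a class in $H^1(\Q,M)$ which maps to the image of $\xi$ in $H^1(\Q,E)$ and to zero in $H^1(\Q,F)$. Its $2$-primary component has the same properties.

Since $V$ is irreducible, $M[2^\infty]=E[2^n]$ for some $n$. This group is isomorphic to $(\Z/2^n\Z)^2$, so it also equals $F[2^n]$. We have $n\geq2$, because $\xi$ has order $4$. By the injectivity above, our class in $H^1(\Q,E[2^n])$ is the image of $\xi$. So under the identification $E[4]=F[4]$ the class $\xi$ maps to zero in $H^1(\Q,F)$. That is, it lies in $\delta_4(F(\Q))$.
\end{proof}

We now add a third condition.
\begin{enumerate}
\item[(H3)] We are given $\lambda\in\mathcal C_S$ such that $\lambda$ and $\eta$ are linearly independent.
\end{enumerate}
We write $W\subset H^1(\Q,V)$ for the span of $\lambda$ and $\eta$.

\begin{lemma}\label{cut}
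Assume {\rm(H1)--(H3)}. There is a quadratic twist of $E$ which has $2$-Selmer group $W$, and which satisfies {\rm(H1)--(H3)} for the same $\lambda$ and a possibly larger $S$.
\end{lemma}
\begin{proof}
Suppose that there is $a\in\Sel_2(E/\Q)\setminus W$. By Lemma \ref{onto} the map $(\lambda,\eta,a):G_{\Q(V)}\to V^3$ is surjective. It stays surjective on $[G_\Q,G_{\Q(V)}]$, since $V$ has no non-zero coinvariants.

Let $c$ be a complex conjugation. It acts on $\Omega$ as a transposition. We choose $h\in[G_\Q,G_{\Q(V)}]$ with
$$\lambda(hc)=\eta(hc)=0,\qquad a(hc)\notin(c-1)V.$$
The element $hc$ inverts all roots of unity. By the Chebotarev density theorem there is a prime $q\notin S$ with the following properties.
\begin{itemize}
\item $q\equiv-1$ modulo $8$ and modulo every odd prime in $S$.
\item $\Fr_q$ acts on $\Omega$ as a transposition.
\item $\lambda$ and $\eta$ are trivial at $q$, and $a$ is not.
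\end{itemize}

The integer $-q$ is a square in $\Q_v$ for every finite $v\in S$. By (L1) and (L2), the curves $E$ and $E^{-q}$ define the same local condition on $H^1(\Q,V)$ at every place other than $q$. Let $\mathcal S$ be the group of classes satisfying these common conditions. By reciprocity, the image of $\mathcal S$ in the two-dimensional space $H^1(\Q_q,V)$ is isotropic. It contains the restriction of $a$, so it is the unramified line. Hence $\mathcal S=\Sel_2(E/\Q)$. By (L3), $\Sel_2(E^{-q}/\Q)$ is the subgroup of classes in $\mathcal S$ that are trivial at $q$. It contains $W$ and does not contain $a$. By Remark \ref{twistrem} the three conditions hold for $E^{-q}$ and $S\cup\{q\}$, and we conclude by induction.
\end{proof}

Let $k$ be $\Q$ or a real quadratic field, so that $G_k$ still acts on $V$ through $S_3$. Let $a,b$ be cocycles representing elements of $\Sel_2(E/k)$. By (L1) and the Hasse principle for $\mathrm{Br}(k)$, there is $\gamma\in C^1(k,\F_2)$ with $d\gamma=\tr(a\cup b)$. Explicitly,
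\begin{equation}\label{gamma}
\gamma(gh)=\gamma(g)+\gamma(h)+\big(a(g),g\,b(h)\big).
\end{equation}
We call $\gamma$ a \emph{governing cochain} for $(a,b)$. Let $\Sigma\supset S$ be a finite set of places of $\Q$. We say that $\Sigma$ is \emph{large enough} if there is a finite Galois extension $\mathcal K/\Q$, unramified outside $\Sigma$ and containing $k(V)$, such that $a$, $b$ and $\gamma$ factor through $\mathrm{Gal}(\mathcal K/k)$.

\begin{defn}
A prime $q\notin\Sigma$ is \emph{$\Sigma$-neutral} if $q\equiv1$ modulo $8$ and modulo every odd prime in $\Sigma$, and $\Fr_q$ acts on $V$ with order $3$.
\end{defn}

Such a prime is a square in $\Q_v$ for all $v\in\Sigma$, and it splits in every quadratic field unramified outside $\Sigma$. By (L2) we have $H^1(\Q_q,V)=0$. So twisting by $q$ preserves (H1)--(H3), after $q$ is added to $S$. The next lemma is a special case of the variation formulas in \cite{s1} and \cite{mo}.

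\begin{lemma}\label{variation}
Let $\Sigma$ be large enough, and let $D$ be a product of distinct $\Sigma$-neutral primes. Then $\Sel_2(E^D/k)=\Sel_2(E/k)$, and for any choice of Frobenius elements,
$$\langle a,b\rangle_{E^D/k}=\langle a,b\rangle_{E/k}+\sum_{v\mid D}\gamma(\Fr_v^3).$$
The sum is over the places of $k$ dividing $D$.
\end{lemma}
\begin{proof}
At places above $\Sigma$ the two curves are isomorphic. At places dividing $D$ the group $H^1(k_v,V)$ vanishes. At all other places (L1) applies to both curves. So the Selmer groups agree.

Let $\chi:G_k\to\F_2$ be the character of $k(\sqrt D)$. We identify $E^D[4]$ with the group $E[4]$, the action of $g$ being multiplied by $1+2\chi(g)$. In \eqref{ctformula} we use the same cochain $\tilde a$ for both curves. Its two coboundaries differ by $\chi\cup a$. So if $\epsilon$ is chosen for $E$, we may use $\epsilon+\chi\cup\gamma$ for $E^D$. The difference of the two pairings is then
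$$\sum_v\inv_v\big(\tr(x_v\cup b)+\chi\cup\gamma\big),$$
where $x_v\in C^1(k_v,V)$ is the difference of the two local lifts of $a$.

If $v$ lies above $\Sigma$, then $\chi$ vanishes on $G_{k_v}$ and we may take $x_v=0$. If $v$ does not lie above $\Sigma$ and $v\nmid D$, all the cochains are unramified. In both cases the local term is zero.

If $v\mid D$, we restrict to the unramified cubic extension of $k_v$. This does not change an invariant of order dividing $2$. Since $1+\Fr_v+\Fr_v^2$ kills $V$, the cocycles $a$ and $b$ vanish identically over this extension. There $\gamma$ is an unramified character and $\chi$ is a ramified one. By Lemma \ref{residue} the local term is $\gamma(\Fr_v^3)$.
\end{proof}

\begin{lemma}\label{commutator}
Let $\gamma$ be a governing cochain for $(a,b)$ over $k$, and put $H=G_{k(V)}$. Then $\gamma$ restricts to a homomorphism on $[H,H]$, and
$$\gamma([h_1,h_2])=\big(a(h_1),b(h_2)\big)+\big(a(h_2),b(h_1)\big)\qquad(h_1,h_2\in H).$$
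Moreover $\gamma((zg)^3)=\gamma(z)+\gamma(g^3)$ for all $z\in[H,H]$ and $g\in G_k$.
\end{lemma}
\begin{proof}
The cocycles $a$ and $b$ vanish on the normal subgroup $[H,H]$. By \eqref{gamma} we get $\gamma(zg)=\gamma(gz)=\gamma(z)+\gamma(g)$, and hence $\gamma(gzg^{-1})=\gamma(z)$. The formula for commutators follows from \eqref{gamma} and $h_1h_2=[h_1,h_2]h_2h_1$. The last formula follows from $(zg)^3=z\,(gzg^{-1})\,(g^2zg^{-2})\,g^3$.
\end{proof}

\begin{proposition}\label{exist}
Assume {\rm(H1)--(H3)}. There are infinitely many squarefree integers $D$ with the following properties.
\begin{enumerate}
\item $E^D$ satisfies {\rm(H1)--(H3)} for the same $\lambda$ and a suitable set of places.
\item $\Sel_2(E^D/\Q)=W$, and every element of $W$ is divisible by $2$ in $\Sel_4(E^D/\Q)$.
\item There is $\xi\in\Sel_4(E^D/\Q)$ with $2\xi=\lambda$ and $\langle\xi,\eta\rangle_{E^D/\Q}\neq0$.
\end{enumerate}
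\end{proposition}
\begin{proof}
By Lemma \ref{cut} we may assume that $\Sel_2(E/\Q)=W$. We fix $g_0\in[G_\Q,G_\Q]$ acting on $V$ with order $3$, and two points $e,e'\in V$ with $(e,e')=1$. For $z\in[G_{\Q(V)},G_{\Q(V)}]$, the element $zg_0$ fixes all roots of unity and acts on $V$ with order $3$. By the Chebotarev density theorem, its image in any finite quotient of $G_\Q$ is therefore a Frobenius element at infinitely many $\Sigma$-neutral primes, for any given $\Sigma$.

\medskip
\noindent\underline{Step 1}: the first prime.

Let $\gamma_0$ be a governing cochain for $(\lambda,\eta)$ over $\Q$, and let $\Sigma$ be large enough for it. By Lemmas \ref{onto} and \ref{commutator}, $\gamma_0$ is non-zero on $[G_{\Q(V)},G_{\Q(V)}]$. Hence $\gamma_0(\Fr_q^3)$ takes both values as $q$ runs over the $\Sigma$-neutral primes, and the same holds for any larger $\Sigma$. By Lemma \ref{variation}, after twisting by one such prime and enlarging $S$ and $\Sigma$ if necessary, we may assume that $\langle\lambda,\eta\rangle_{E/\Q}=0$.

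Now choose a $\Sigma$-neutral prime $q_1$ with $\gamma_0(\Fr_{q_1}^3)=0$. Both $E$ and $E^{q_1}$ have $2$-Selmer group $W$, and both pairings vanish on $W$. So the elements of $W$ are divisible by $2$ in both $4$-Selmer groups.

\medskip
\noindent\underline{Step 2}: two classes over a quadratic field.

Put $K=\Q(\sqrt{q_1})$, and identify $E$ with $E^{q_1}$ over $K$. Choose $\xi_0\in\Sel_4(E/\Q)$ and $\xi_1\in\Sel_4(E^{q_1}/\Q)$ with $2\xi_0=2\xi_1=\lambda$. Then
$$a=\res\xi_0-\res\xi_1$$
is killed by $2$, so it lies in $\Sel_2(E/K)$. The corestriction map for $E$ sends $\res\xi_0$ to $2\xi_0$. It sends $\res\xi_1$ to zero, because the composite $E^{q_1}[4]\to\mathrm{Ind}_K^\Q E[4]\to E[4]$ is zero. Thus $\cores a=\lambda$. In the same way we find $b\in\Sel_2(E/K)$ with $\cores b=\eta$.

Fix $\sigma\in G_\Q\setminus G_K$, and write $a^\sigma(g)=\sigma^{-1}a(\sigma g\sigma^{-1})$. In $H^1(K,V)$ we have
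\begin{equation}\label{traces}
a+a^\sigma=\res\lambda,\qquad b+b^\sigma=\res\eta.
\end{equation}
Restriction from $\Q$ to $K$ is injective, since $E(K)[2]=0$. By applying $1+\sigma$ to a linear relation, we see that $a,b,\res\lambda,\res\eta$ are independent. Hence $a,a^\sigma,b,b^\sigma$ are independent. By Lemma \ref{onto} the map
\begin{equation}\label{four}
(a,a^\sigma,b,b^\sigma):H=G_{K(V)}\longrightarrow V^4
\end{equation}
is surjective.

\medskip
\noindent\underline{Step 3}: the second prime.

Let $\gamma_1$ be a governing cochain for $(a,b)$ over $K$, and let $\Sigma'\supset\Sigma\cup\{q_1\}$ be large enough for it. For $g\in G_K$ put
$$\Gamma(g)=\big(\gamma_0(g),\ \gamma_1(g)+\gamma_1(\sigma g\sigma^{-1})\big)\in\F_2^2.$$
By Lemma \ref{commutator}, $\Gamma$ is a homomorphism on $[H,H]$, and $\Gamma((zg_0)^3)=\Gamma(z)+\Gamma(g_0^3)$ for $z\in[H,H]$. Choose $h_1,h_2,h_3\in H$ whose images under \eqref{four} are
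$$(e,0,0,0),\qquad(0,0,e',0),\qquad(0,0,0,e').$$
Lemma \ref{commutator} and \eqref{traces} give
$$\Gamma([h_1,h_2])=(1,1),\qquad\Gamma([h_1,h_3])=(1,0).$$
So every element of $\F_2^2$ equals $\Gamma(\Fr_q^3)$ for infinitely many $\Sigma'$-neutral primes $q$.

Such a prime splits in $K$, and $\Fr_q$, $\sigma\Fr_q\sigma^{-1}$ are Frobenius elements at the two places above it. By Lemma \ref{variation} over $K$, there are therefore infinitely many $\Sigma'$-neutral primes $q_2$ with
\begin{equation}\label{q2}
\gamma_0(\Fr_{q_2}^3)=0\qquad\text{and}\qquad\langle a,b\rangle_{E^{q_2}/K}\neq0.
\end{equation}

\medskip
\noindent\underline{Step 4}: return to $\Q$.

Fix such a prime $q_2$, and put $E'=E^{q_2}$ and $E''=E^{q_1q_2}$. Both $q_1$ and $q_2$ are $\Sigma$-neutral. By Lemma \ref{variation} over $\Q$, both curves have $2$-Selmer group $W$ and both pairings vanish on $W$. So both curves satisfy (1) and (2).

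Choose halves $\xi'\in\Sel_4(E'/\Q)$ and $\xi''\in\Sel_4(E''/\Q)$ of $\lambda$. As in Step 2, the class $a'=\res\xi'-\res\xi''$ lies in $\Sel_2(E'/K)$ and has corestriction $\lambda$. The exact sequence $0\to V\to\mathrm{Ind}_K^\Q V\to V\to0$ shows that $a-a'=\res x$ for some $x\in H^1(\Q,V)$.

We claim that $x\in\Sel_2(E'/\Q)=W$. We know that $\res x\in\Sel_2(E'/K)$. The places in $\Sigma$ split in $K$, so $x$ satisfies the local conditions there. At $q_1$ and $q_2$ the local cohomology vanishes. At any other prime both $K/\Q$ and $\res x$ are unramified, so $x$ is unramified. This proves the claim.

Now \eqref{adjoint}, applied to $E'$ and to $E''$, gives
$$\langle a,b\rangle_{E'/K}=\langle\xi',\eta\rangle_{E'/\Q}-\langle\xi'',\eta\rangle_{E''/\Q}+\langle x,\eta\rangle_{E'/\Q}.$$
The last term is zero because $x\in W$, and the left side is non-zero by \eqref{q2}. So one of $E'$ and $E''$ satisfies (3). There are infinitely many choices of $q_2$, and the proposition follows.
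\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $f\in\Z[X]$ be an irreducible monic cubic with discriminant $\Delta$ and root $\alpha$, and let $E$ be the curve $y^2=f(X)$. Let $S$ be a finite set of places of $\Q$ containing $\infty$ and the primes dividing $2\Delta$. Assume the following.
\begin{enumerate}
\item $-\Delta$ is a square.
\item $f'(\alpha)$ is a square in $\Q(\alpha)\otimes\Q_v$ for every $v\in S$.
\item There is a class $\lambda\in H^1(\Q,E[2])$, unramified outside $S$ and trivial at every $v\in S$, such that $\lambda$ and the class $\eta$ of $f'(\alpha)$ are linearly independent.
\end{enumerate}
Then there are infinitely many squarefree integers $D$ such that $E^D(\Q)$ is finite,
$$\Sha(E^D/\Q)[2^\infty]\cong(\Z/4\Z)^2,$$
and none of the eight elements $\xi$ of this group with $2\xi\in\{\lambda,\lambda+\eta\}$ is visible in an abelian surface over $\Q$.
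\end{theorem}
\begin{proof}
The hypotheses are (H1)--(H3). Take $D$ as in Proposition \ref{exist}, and write $\Sel_{2^\infty}(E^D/\Q)\cong(\Q_2/\Z_2)^r\oplus M$ with $M$ finite. By part (2) of that proposition, $r+\dim M[2]=2$. The group $M$ carries a non-degenerate alternating pairing, and it is non-zero by part (3). Hence $r=0$ and $M\cong(\Z/2^n\Z)^2$ for some $n$. We have $n\geq2$, because $\lambda$ is divisible by $2$. We have $n\leq2$, because $\eta$ pairs non-trivially with an element of order $4$ and so is not divisible by $4$. It follows that $E^D(\Q)$ is finite and that
$$\Sha(E^D/\Q)[2^\infty]=\Sel_4(E^D/\Q)\cong(\Z/4\Z)^2.$$

The homomorphism $\xi\mapsto\langle\xi,\eta\rangle_{E^D/\Q}$ on this group is non-zero and takes values in $\F_2$. It vanishes on $W$, since the elements of $W$ are divisible by $2$. It vanishes on the halves of $\eta$, since the pairing is alternating. So it is non-zero exactly on the eight elements with $2\xi\in\{\lambda,\lambda+\eta\}$.

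Each of these elements satisfies condition (1) of Theorem \ref{obs} for $E^D$. If one of them were visible in an abelian surface, it would also satisfy condition (2), by Lemma \ref{vis}. Theorem \ref{obs} would then give $\langle\xi,\eta\rangle_{E^D/\Q}=0$, which is a contradiction.
\end{proof}

\begin{rem}
The argument says nothing about the four elements with $2\xi=\eta$.
\end{rem}

\section{Examples}\label{examples}
In this section we give a family of curves satisfying the hypotheses of Theorem \ref{main}. For a positive integer $n\equiv7\pmod{30}$ put
$$t=25n^2+24n-288,\qquad m=t^2-27\cdot2^{12},$$
and let $E_n$ be the curve
$$y^2=f(X)=X^3+tX^2+9\cdot2^{12}X+2^{12}t.$$
A direct calculation gives
\begin{equation}\label{identities}
f\Big(X-\frac t3\Big)=X^3-\frac m3X+\frac{2mt}{27},\qquad f(48)=(400n+192)^2,
\end{equation}
and hence $\Delta=-2^{14}m^2$ and $j(E_n)=-m/64$. We have $t\equiv1\pmod{24}$ and $t\equiv0\pmod5$. In particular $m$ is prime to $30t$. Also $m>1$.

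\begin{proposition}\label{family}
Suppose that $m$ is cubefree. Then $E_n$ satisfies the hypotheses of Theorem \ref{main}, with $S=\{\infty,2\}\cup\{p:p\mid m\}$ and with $\lambda$ the class of $48-\alpha$.
\end{proposition}
\begin{proof}
Let $p\mid m$. The $p$-adic Newton polygon of the cubic in \eqref{identities} shows that its roots all have valuation $\frac13$ or all have valuation $\frac23$. So $f$ is irreducible over $\Q_p$, and hence over $\Q$. By (L2) we have $H^1(\Q_p,V)=0$ and $H^1(\R,V)=0$.

By \eqref{identities}, $\lambda$ is the image under $\delta_2$ of a rational point. It is therefore unramified outside $S$. It remains to show that $\lambda$ and $\eta$ are trivial at $2$, and that they are independent. Put $r=t/64$ and
$$g(X)=2^{-18}f(64X)=X(X^2+9)+r(X^2+1).$$
Then $\theta=\alpha/64$ is a root of $g$. The classes $\lambda$ and $\eta$ are represented by $\frac34-\theta$ and $g'(\theta)$.

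\medskip
\noindent\emph{The prime $2$.} We normalise the valuation by $\ord(2)=1$. Since $t\equiv1\pmod8$, the number $r$ is a square in $\Q_2$, of valuation $-6$. By its Newton polygon, $g$ has two roots $\theta_1,\theta_2$ that are units, and a root $\theta_3=-r-\theta_1-\theta_2$ in $\Q_2$. As $-\Delta$ is a square, $\theta_1$ and $\theta_2$ are conjugate elements of $\Q_2(i)$. Thus $\Q(\alpha)\otimes\Q_2\cong\Q_2\times\Q_2(i)$.

The equation $\theta_1^2+1=-\theta_1(\theta_1^2+9)/r$ first gives $\ord(\theta_1^2+1)\geq6$. Hence $\ord(\theta_1^2+9)=3$, and then $\ord(\theta_1^2+1)=9$. After renumbering, $\theta_1\equiv i$ and $\theta_2\equiv-i$ modulo $2^8$. We write $x\sim x'$ when $x/x'\equiv1\pmod8$, in which case $x/x'$ is a square. Then
\begin{align*}
\tfrac34-\theta_3&\sim r,&g'(\theta_3)&=(\theta_3-\theta_1)(\theta_3-\theta_2)\sim r^2,\\
\tfrac34-\theta_1&\sim\tfrac34-i=\big(\tfrac{2-i}2\big)^2,&g'(\theta_1)&=(\theta_1-\theta_2)(\theta_1-\theta_3)\sim2ir=(1+i)^2r.
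\end{align*}
So $\lambda$ and $\eta$ are trivial at $2$.

\medskip
\noindent\emph{Independence.} Modulo $3$ we have $g\equiv X^3+X^2+1$, which has the simple root $1$. This gives an embedding $\Q(\alpha)\to\Q_3$ under which both $\frac34-\theta$ and $g'(\theta)$ are congruent to $-1$. So $\lambda\neq0$ and $\eta\neq0$. Modulo $5$ we have $g\equiv X^3+9X$, which has the simple root $0$. Under the resulting embedding in $\Q_5$, the element $\frac34-\theta\equiv\frac34$ is not a square, whereas $g'(\theta)\equiv9$ is a square. So $\lambda\neq\eta$.
\end{proof}

\begin{example}\label{seven}
For $n=7$ we have $t=1105$ and $m=1110433$. The integer $m$ has no prime factor below $104$, and $104^3>m$, so $m$ is cubefree. The curve is
$$E_7:\ y^2=X^3+1105X^2+36864X+4526080,$$
and $\lambda$ is the Kummer class of the point $(48,2992)$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor}]
By a theorem of Erd\H{o}s \cite{er}, a primitive separable quartic polynomial over $\Z$, with positive leading coefficient and at least one odd value, is cubefree at infinitely many positive integers. We apply this to $m$ as a polynomial in $\nu$, where $n=30\nu+7$. It is primitive and takes an odd value, because its leading coefficient is $25^2\cdot30^4$ and its constant term is prime to $30$. It is separable, because its roots are the solutions of $t=\pm192\sqrt3$, whereas the critical value of the quadratic polynomial $t$ is rational.

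So Proposition \ref{family} applies for infinitely many $n$, and $j(E_n)=-m/64$ takes infinitely many values. The corollary now follows from Theorem \ref{main} and Example \ref{seven}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{as} A. Agashe and W. Stein, \emph{Visibility of Shafarevich--Tate groups of abelian varieties}, J. Number Theory \textbf{97} (2002), 171--185.

\bibitem{bf} N. Bruin and T. Fisher, \emph{Visibility of $4$-covers of elliptic curves}, Res. Number Theory \textbf{4} (2018); arXiv:1701.07528.

\bibitem{ca} J. W. S. Cassels, \emph{Arithmetic on curves of genus $1$. IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

\bibitem{cm} J. E. Cremona and B. Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem{cr} B. Creutz, \emph{On the local-global principle for divisibility in the cohomology of elliptic curves}, Math. Res. Lett. \textbf{23} (2016), 377--387.

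\bibitem{dr} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{er} P. Erd\H{o}s, \emph{Arithmetical properties of polynomials}, J. London Math. Soc. \textbf{28} (1953), 416--425.

\bibitem{f1} T. Fisher, \emph{Invisibility of Tate--Shafarevich groups in abelian surfaces}, Int. Math. Res. Not. (2014), no. 15, 4085--4099.

\bibitem{f2} T. Fisher, \emph{Visible $2$-torsion in the Tate--Shafarevich group of an elliptic curve}, arXiv:2605.31488.

\bibitem{sga} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem{kl} T. A. Klenke, \emph{Visualizing elements of order two in the Weil--Ch\^atelet group}, J. Number Theory \textbf{110} (2005), 387--395.

\bibitem{ma} B. Mazur, \emph{Visualizing elements of order three in the Shafarevich--Tate group}, Asian J. Math. \textbf{3} (1999), 221--232.

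\bibitem{mr} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010), 541--575.

\bibitem{mi} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem{mo} A. Morgan, \emph{Hasse principle for Kummer varieties in the case of generic $2$-torsion}, arXiv:2309.02374.

\bibitem{ms} A. Morgan and A. Smith, \emph{Field change for the Cassels--Tate pairing and applications to class groups}, Res. Number Theory \textbf{10} (2024).

\bibitem{ps} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

\bibitem{s1} A. Smith, \emph{Governing fields and statistics for $4$-Selmer groups and $8$-class groups}, arXiv:1607.07860.

\bibitem{s2} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.

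\bibitem{pre} \emph{Visualizing elements of order four in the Shafarevich--Tate group of an elliptic curve}, preprint (2011), arXiv:1102.2980.

\bibitem{yu} H. Yu, \emph{On Tate--Shafarevich groups over Galois extensions}, Israel J. Math. \textbf{141} (2004), 211--220.
\end{thebibliography}

\end{document}
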